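# Dissolution of a disordered solid in a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time shape of the cavity formed when acid particles, injected at a point, diffuse with a bias through a disordered solid in $d\ge2$ dimensions. Each site must absorb a random number $\rho$ of particles before it dissolves. We prove that the known growth law $t^{2/(d+1)}$ for the cavity length holds if and only if $\langle\rho\rangle$ is finite. When ${\rm Prob}(\rho>u)$ decays as $u^{-\alpha}$ with $0<\alpha<1$, the length and width grow instead as $t^{\nu}$ and $t^{\nu/2}$, with $\nu=2\alpha/[2+\alpha(d-1)]$. Although the mean resistance is then infinite, the scaled cavity converges almost surely to a deterministic shape, the support of the point-source solution of $\partial_sw=\nabla^2w-w^{1-\alpha}$. In both regimes we express the growth amplitudes, the density profile and the mean number of live particles exactly in terms of the corresponding solution $w$.

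## I. INTRODUCTION

A reactive fluid that enters a solid at one point hollows out a cavity whose form depends on how the reactant is transported. For isotropic diffusion the cavity is round [1–3]. Hwang and Redner [4] showed by scaling arguments and simulation that a field changes this behavior. In a uniform solid, the length and width grow as $t^{2/(d+1)}$ and $t^{1/(d+1)}$, and the number of unreacted particles grows as $t^{2/(d+1)}$. They also argued that a uniform change in the resistance of the solid only rescales time.

In this work we let the resistance vary randomly from site to site, and we prove a limit theorem for the cavity and for the acid inside it. A finite mean resistance gives the exponents of Ref. [4], now with their amplitudes. Broad disorder gives a one-parameter family of new exponents and new shapes. In these cavities the acid is consumed throughout the interior, at a rate that is nonlinear in the accumulated dose.

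Section II defines the model, reviews the uniform case and states the result. In Sec. III we find where the acid is absorbed. In Sec. IV we locate the interface and then obtain the density and number of live particles. Section V discusses the result and its limits.

## II. THE MODEL

Write the sites of $\mathbb Z^d$, $d\ge2$, as $z=(x,y)$, with $x$ along the field. The resistances $\rho_z\in\{1,2,\dots\}$ are independent and identically distributed. Particles enter at the origin at the times of a Poisson process of rate $\lambda$. They hop independently, at rate $D=1/(2d)$ in each transverse direction and at rates $p_\pm$ in the $\pm x$ directions, with $p_++p_-=1/d$ and $v=p_+-p_->0$.

A particle is absorbed on arriving at a site $z$ that has so far absorbed fewer than $\rho_z$ particles. Let $a_t(z)$ be the number absorbed at $z$ by time $t$. The cavity consists of the dissolved sites, where $a_t(z)=\rho_z$. Its length $R_\parallel$ and width $R_\perp$ are the largest values of $x$ and $|y|$ in it. We write $N(t)$ for the number of live particles and $c(z,t)$ for their mean density. Averages $\langle\cdot\rangle$ include the substrate, and $\simeq$ means that a ratio tends to one.

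For $\rho\equiv1$ and particles released one after another, this is internal diffusion-limited aggregation with drift. Adapting the method of Levine and Peres [5], Lucas [6] proved that this cluster has a limit shape, the "true heat ball", which is defined by a parabolic obstacle problem. It is the case $\alpha=1$ of the shapes below. Saturable traps of random depth were studied for unbiased walks in Refs. [7,8].

The scales in a disordered solid can be anticipated simply. A site that is offered $u$ particles absorbs on average
$$g(u)=\langle\min(\rho,u)\rangle .$$
Let $\gamma$ be the probability that a free walk never returns to its starting point. When $n$ walks pass through a region of length $L$ and width $W$, a typical site is hit by about $h=\gamma n/(vW^{d-1})$ of them. Transverse diffusion and conservation of acid then suggest *defining* $h(n)$, $L(n)$ and $W(n)$ by
$$h=\frac{\gamma n}{vW^{d-1}},\qquad W^2=\frac{DL}{v},\qquad LW^{d-1}g(h)=n. \tag{1}$$
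These equations give $L=vh/[\gamma g(h)]$. They have a unique solution because $h/g(h)$ is continuous and nondecreasing.

We assume that, for some $0<\alpha\le1$,
$$g(bu)/g(u)\to b^{1-\alpha}\quad\text{as }u\to\infty,\ \text{for all }b>0. \tag{2}$$
Then $h$, $L$ and $W$ are regularly varying in $n$ [9], with exponents $\nu/\alpha$, $\nu$ and $\nu/2$, where
$$\nu=\frac{2\alpha}{2+\alpha(d-1)}. \tag{3}$$
Every law with finite mean satisfies (2) with $\alpha=1$, and then
$$L\simeq\Big[(v/D)^{(d-1)/2}\,n/\langle\rho\rangle\Big]^{2/(d+1)}. \tag{4}$$
If ${\rm Prob}(\rho>u)\simeq(u_0/u)^\alpha$ with $\alpha<1$, then $g(u)\simeq u_0^\alpha u^{1-\alpha}/(1-\alpha)$ and
$$L\simeq\Big[(1-\alpha)(v/\gamma)^{1-\alpha}\Big]^{\nu/\alpha}\Big[(v/D)^{(d-1)/2}\,n/u_0\Big]^{\nu}. \tag{5}$$

We use the scaled coordinates $\xi=(s,\zeta)=(x/L,y/W)$. Let $\Gamma=(4\pi s)^{-(d-1)/2}e^{-|\zeta|^2/4s}$ for $s>0$, and $\Gamma=0$ otherwise. The limiting problem is
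$$\partial_sw=\nabla_\zeta^2w-m,\qquad m=w^{1-\alpha}\,\mathbf 1_{w>0},\qquad w(0,\zeta)=\delta(\zeta). \tag{6}$$
By a solution we mean a function $w\ge0$ with $w=\Gamma-\Gamma*m$, where the convolution is over all $d$ variables. We shall see that there is exactly one solution and that $\Omega=\{w>0\}$ is bounded. The three numbers
$$s_*=\sup_\Omega s,\qquad \zeta_*=\sup_\Omega|\zeta|,\qquad \bar s=\int w\,d\xi$$
depend only on $d$ and $\alpha$.

**Theorem.** *Assume (2), and evaluate $L$ and $W$ at $n=\lambda t$. The following hold as $t\to\infty$.*

*(i) Almost surely, the scaled cavity converges to $\overline\Omega$ in Hausdorff distance. In particular,*
$$R_\parallel\simeq s_*L,\qquad R_\perp\simeq\zeta_*W. \tag{7}$$
*The dissolved fraction of each closed box in $\Omega$ tends to one, and the scaled distribution of absorbed acid converges weakly to $m\,d\xi$.*

*(ii) The density has the scaling form $\lambda\psi(\xi)/(vW^{d-1})$, where*
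$$\psi=\frac\nu\alpha\,w-\nu s\,\partial_sw-\frac\nu2\,\zeta\cdot\nabla_\zeta w. \tag{8}$$
*That is, $(v/\lambda L)\sum_zF(\xi)c(z,t)\to\int F\psi$ for every smooth $F$ of compact support, with derivatives taken in the sense of distributions. Moreover,*
$$\langle N(t)\rangle\simeq(1+\nu)\,\bar s\,\lambda L/v. \tag{9}$$

*(iii) For any law with $\langle\rho\rangle=\infty$, whether or not (2) holds, $R_\parallel/t^{2/(d+1)}\to0$ almost surely.*

The proof uses two general properties of the dynamics.

*Order independence* [10]. The law of the final state of $n$ particles does not depend on the order in which they are moved. To see this, give each site a stack of $\rho_z$ "absorb" instructions followed by independent random steps. Consider the first moment at which one order uses more instructions at some site than another, completed, order does. That site must have received more particles, which requires an earlier excess at a neighbor. This is impossible, so all completed orders use the same instructions.

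*Monotonicity.* Fix the injection time and free path of every particle. Adding particles or lowering resistances can then only reduce the remaining resistances $\rho_z-a_t(z)$ and prolong the life of each particle. This follows by induction over successive arrivals.

Below, $C$ and $\kappa$ denote positive constants. An event is *typical* if it fails with probability $O(n^{-\kappa})$ for some $\kappa$.

## III. PROFILE OF THE ABSORBED ACID

Release $n$ particles one after another, and let $a(z)$ be the final number absorbed at $z$. Let $\mu_n$ be the probability measure with weight $a(z)/n$ at the scaled position of $z$. We show that $\mu_n$ is typically within any prescribed distance of $m\,d\xi$, in a metric for weak convergence.

### A. Balance at a single site

Let $G(z)$ be the mean number of visits to $z$ by a free walk from the origin, so that $G(0)=1/\gamma$. We need three standard facts:
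$$\sum_yG(x,y)=\frac1v\ \ (x\ge0),\qquad \sum_yG(x,y)=\frac1v\Big(\frac{p_-}{p_+}\Big)^{|x|}\ \ (x<0), \tag{10}$$
$$G(x,y)\le C(1+|x|)^{-(d-1)/2}, \tag{11}$$
$$\sup_{x\ge\epsilon L,\;y}\big|vW^{d-1}G(z)-\Gamma(\xi)\big|\to0\quad\text{for each }\epsilon>0. \tag{12}$$
Equation (10) is the Green function of the one-dimensional biased walk. For the other two, write $G=\int_0^\infty q_t(x)p_t(y)\,dt$, where $q_t$ and $p_t$ are the longitudinal and transverse propagators. For $x>0$, $vq_t(x)\,dt$ is a probability law that gives exponentially small weight to any fixed relative deviation of $t$ from $x/v$. The bound $p_t\le C(1+t)^{-(d-1)/2}$ and the local central limit theorem [11] then give (11) and (12).

Following Lawler, Bramson and Griffeath [2], let each particle continue as a noninteracting ghost after it is absorbed. Let $V(z)$ count all visits to $z$, and let $Y(z)$ count the visits made at or after absorption. Then $U=V-Y$ is nonnegative, and it vanishes at undissolved sites.

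The variable $V(z)$ is a sum of independent terms with total mean $nG(z)$. Given the substrate and all paths up to absorption, $Y(z)$ is also such a sum, with mean
$$\bar Y(z)=\sum_{z'}a(z')G(z-z').$$
Each term is a Bernoulli variable times a geometric variable of mean $1/\gamma$. The conditional mean of $e^{\beta(Y-\bar Y)}$ is therefore at most $e^{C\beta^2\bar Y}$ for small $|\beta|$. Taking $\beta=\pm h^{-1/2}$, and treating $V$ in the same way, we find
$$|Y-\bar Y|\le Ch^{-1/2}\bar Y+h^{2/3},\qquad |V-nG|\le Ch^{-1/2}nG+h^{2/3}, \tag{13}$$
except with probability $4e^{-h^{1/6}}$. Thus (13) typically holds at all sites within distance $n$ of the origin. No other site can absorb a particle.

Since $a\le Y\le V$, we have
$$a(z)\le\min\big(\rho_z,\,2nG(z)+h\big). \tag{14}$$
Fix $\sigma>0$. By (11), there is an integer $K=K(\sigma)$ such that
$$a(z)\le\min(\rho_z,Kh)\qquad\text{for }x\ge\sigma L/2. \tag{15}$$
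In this region $V=O(h)$, so (13) also gives $\bar Y=O(h)$. Separating the term $z'=z$ from $\bar Y$, we obtain $\gamma U(z)=\phi(z)-a(z)+O(h^{2/3})$, where
$$\phi(z)=\gamma nG(z)-\gamma\sum_{z'\ne z}a(z')G(z-z'). \tag{16}$$
Because $U\ge0$, with equality when $a(z)<\rho_z$, it follows that
$$\min\big(\rho_z,\phi(z)-Ch^{2/3}\big)\le a(z)\le\min\big(\rho_z,\phi(z)+Ch^{2/3}\big). \tag{17}$$
Thus $\phi(z)$ is the dose offered to site $z$.

### B. Averaging over the substrate

We cannot average (17) directly, because $\phi$ depends on all the resistances. Instead we use three estimates that reduce to sums of independent variables.

*(a) Sums over boxes.* Fix a scaled box $B$ and $b>0$. By (1) and (2), the quantity
$$\frac1n\sum_{z:\,\xi\in B}\min(\rho_z,bh) \tag{18}$$
has mean tending to $|B|\,b^{1-\alpha}$. Its variance is $O(h/n)=O(W^{1-d})$, so it is typically within any fixed tolerance of this limit. Also ${\rm Prob}(\rho>bh)\le g(bh)/(bh)=O(1/L)$. By Markov's inequality, the fraction of sites in $B$ with $\rho_z>bh$ is typically below any fixed tolerance.

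*(b) The region near the source.* For fixed $\epsilon$ and $R$, typically at most $C_R\,\epsilon n$ particles are absorbed in $\{x\le\epsilon L,\ |y|\le RW\}$.

To prove this, sum the right side of (14) over one plane of constant $x$ in this region. Since $g(u)\le g(h)u/h$ for $u\ge h$, the sum has mean at most
$$g(h)\big[C_RW^{d-1}+2n/(vh)\big]=O(n/L).$$
Typically no walk reaches $x<-\sqrt L$. By Markov's inequality, the planes with $|x|\le\sqrt L$ typically contribute at most $\epsilon n$. In the remaining planes each term is $O(n^{1-\kappa})$ by (11). Their sum has variance $O(n^{2-\kappa})$, and Chebyshev's inequality gives the claim.

*(c) Screening by nearby sites.* Take $\epsilon<\sigma/2$. For $z$ in the window $\sigma\le s\le1/\sigma$, $|\zeta|\le1/\sigma$, define
$$T(z)=\sum_{z'\ne z,\ |x'-x|\le\epsilon L}\min(\rho_{z'},Kh)\,G(z-z').$$
By (10), each plane contributes a mean of at most $Kg(h)/v=Kh/(\gamma L)$.

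In the planes with $|x'-x|>\sqrt L$, each term is $O(hL^{-(d-1)/4})$. Chernoff's bound shows that these planes typically contribute at most $4K\epsilon h/\gamma$, simultaneously for all $z$ in the window.

Call $z$ *exceptional* if the other planes contribute more than $\epsilon h$. This event has probability $O(L^{-1/2})$ and is independent of $\rho_z$. By Markov's inequality, the exceptional sites typically form a fraction at most $L^{-1/4}$ of the window, and the sum of $\min(\rho_z,Kh)$ over them is at most $nL^{-1/4}$. At every other site of the window,
$$\gamma T(z)\le5K\epsilon h. \tag{19}$$

### C. The limiting equation

With rational parameters, (13) and (a)–(c) form a countable list of typical events. Consider any sequence of configurations, with $n\to\infty$, along which each event on the list eventually holds. Pass to a subsequence on which $\mu_n$ converges vaguely to a measure $\mu$.

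By (b), $\mu$ has no mass in $s\le0$. By (15) and (a), it has a density $m$, with $m\le K$ on $s>\sigma/2$. Define $w=\Gamma-\Gamma*m$. This function is continuous for $s>0$. We now show that it solves (6).

Let $\chi(s)$ be a continuous cutoff that rises from $0$ at $s=\epsilon/2$ to $1$ at $s=\epsilon$. Split the sum in (16) using the weights $\chi$ and $1-\chi$, evaluated at $(x-x')/L$. The kernel $\chi\Gamma$ is continuous and vanishes at infinity. By (12), the first part, multiplied by $\gamma/h$, therefore converges to $(\chi\Gamma)*m$ uniformly on the window. This limit differs from $\Gamma*m$ by at most $K\epsilon$. The second part is at most $T(z)$, plus a contribution from $x'>x+\epsilon L$ that is exponentially small by (10). Hence, for large $n$,
$$|\phi(z)/h-w(\xi)|\le7K\epsilon \tag{20}$$
at all nonexceptional sites of the window. Here $\epsilon$ can be taken arbitrarily small at fixed $K$.

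Since $a\ge0$, Eqs. (17) and (20) imply $w\ge0$. Now take a closed box $B$ in $s>0$ on which $b_-<w<b_+$, with $b_->0$. At its nonexceptional sites,
$$\min(\rho_z,b_-h)\le a(z)\le\min(\rho_z,b_+h). \tag{21}$$
The exceptional sites carry negligible weight, so (a) gives
$$|B|\,b_-^{1-\alpha}\le\mu(B)\le|B|\,b_+^{1-\alpha}.$$
Shrinking the box shows that $m=w^{1-\alpha}$ almost everywhere on $\{w>0\}$. Equation (21) and (a) also show that the dissolved fraction of $B$ tends to one.

The upper bound does not require $w$ to be positive. For $\alpha<1$ it therefore gives $m=0$ on $\{w=0\}$. For $\alpha=1$, the local boundedness of $m$ puts $\partial_sw$ and the second transverse derivatives of $w$ in $L^p_{\rm loc}$ for all finite $p$. These derivatives vanish almost everywhere on $\{w=0\}$, so $m$ does too. Thus $w$ solves (6) in all cases.

Uniqueness and bounded support follow from the usual comparison arguments for absorption equations [12,13]. The absorption $m$ is a nondecreasing function of $w$. For two solutions, Kato's inequality therefore gives
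$$(\partial_s-\nabla_\zeta^2)(w_1-w_2)_+\le-(m_1-m_2)\mathbf 1_{w_1>w_2}\le0. \tag{22}$$
So $\int(w_1-w_2)_+\,d\zeta$ is nonincreasing in $s$. It is at most $\int_0^s\!\int|m_1-m_2|$, which vanishes as $s\to0$. Hence $w_1\le w_2$, and by symmetry $w_1=w_2$.

The differential equation also has the explicit solutions
$$\big[\alpha(s_0-s)_+\big]^{1/\alpha},\qquad\Big[\frac{\alpha(\zeta_0-\zeta_1)_+}{\sqrt{2(2-\alpha)}}\Big]^{2/\alpha}.$$
Since $w\le\Gamma$, for large $s_0$ the first lies above $w$ at $s=1$. For large $\zeta_0$ the second lies above $w$ on the boundary of $\{s>0,\ \zeta_1>1\}$. By (22) and the maximum principle, $w$ vanishes for $s\ge s_0$ and for $\zeta_1\ge\zeta_0$. The same holds in every transverse direction, so $\Omega$ is bounded.

Integrating over $\zeta$ gives $\int w\,d\zeta=1-\int_0^s\!\int m$. Consequently
$$\int m\,d\xi=1,\qquad\int s\,m\,d\xi=\int w\,d\xi=\bar s. \tag{23}$$
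No mass escapes to infinity, so $\mu_n\to m\,d\xi$ weakly along the whole original sequence.

Finally, fix a tolerance. For large $n$, finitely many events on our list must already force $\mu_n$ to lie within that tolerance of $m\,d\xi$. Otherwise a diagonal choice would give a sequence contradicting what we have just proved. A finite intersection of typical events is typical, which proves the claim of this section. The same reasoning applies to the dissolved fraction of a box.

## IV. GROWTH OF THE CAVITY

Weak convergence does not determine $R_\parallel$ or $R_\perp$, because $o(n)$ particles might still dig long channels. To exclude this, we pause the particles on a sequence of nested surfaces, as in Ref. [14]. The new ingredient is an attenuation estimate that remains valid for broad disorder.

### A. Attenuation by fresh substrate

Let $Q_r$ be the box $|x|\le r$, $\max_i|y_i|\le\sqrt r$. Suppose that at most $k$ particles start in or next to a finite set $S$. Suppose also that the substrate outside $S$ is untouched and independent of the past. Move the particles in turn until they are absorbed or leave $S+3Q_r$. Those that leave are paused before they react, and we call them survivors.

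**Lemma.** *For each $\eta\in(0,\frac14]$ there is a constant $A(\eta)$ with the following property. Fix $\theta\in(0,1]$ and take $r=A(\eta)L(\theta k)$. Then either more than $\theta k$ particles are absorbed outside $S$, or there are at most $2\eta k$ survivors. This fails with probability $O(k^{-\kappa})$, uniformly in $S$ and in the initial state.*

*Proof.* Write $L'=L(\theta k)$, $h'=h(\theta k)$ and $\ell=\lceil A_0L'\rceil$, where $A_0$ will be large depending on $\eta$. Sample the free paths in advance.

For each path, let $z_0=(x_0,y_0)$ be its first site outside $S+Q_r$. The box $z_0+Q_r$ avoids $S$ and lies within $S+3Q_r$. The *probes* of the path are the first sites that it subsequently visits in the $\ell$ planes $x=x_0+\ell+1,\dots,x_0+2\ell$. Call the path *regular* if it stays in $z_0+Q_r$ from $z_0$ until its last probe.

For $r\ge2\ell$, Doob's inequality for the transverse motion bounds the probability of irregularity by $C\ell/r+(p_-/p_+)^{\lfloor r\rfloor}$. Once $A_0$ is fixed, choose $A$ so that this is at most $\eta/4$ for large $k$. Then at most $\eta k/2$ paths are irregular, except with probability $O(1/k)$.

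Let $j_z$ be the number of paths that have $z$ as a probe. By (11) and (1),
$$\langle j_z\rangle\le Ck\,\ell^{-(d-1)/2}\le CA_0^{-(d-1)/2}\,h'/\theta .$$
For large $A_0$ this is at most half of $j^*=\eta h'/\theta$. Apply Chernoff's bound to the other paths at each probe of each path. This gives $j_z\le j^*$ for all $z$, except with probability $k\ell e^{-\kappa j^*}$. We now condition on paths with these properties.

To each regular path $i$ assign the weight
$$X_i=\sum_{\text{probes }z\text{ of }i}\min(\rho_z/h',1).$$
The terms are independent and lie in $[0,1]$. Their total mean is $\Lambda=\ell g(h')/h'\simeq A_0v/\gamma$.

Let $f=\sum_ie^{-X_i}$, summed over regular paths. For large $A_0$ we have $\langle f\rangle\le ke^{-\Lambda/2}\le\eta k/(4e)$. As a function of the variable $\min(\rho_z/h',1)$, $f$ has Lipschitz constant at most $j_z$. The Efron–Stein inequality [15] therefore gives
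$${\rm Var}f\le\sum_zj_z^2\,g(h')/h'\le j^*k\Lambda=O(k^{2-\kappa}).$$
The number of regular paths with $X_i<1$ is at most $ef$. By Chebyshev's inequality this is at most $\eta k/2$, except with probability $O(k^{-\kappa})$.

A regular survivor passes through all of its probes alive, so they are all dissolved. If at most $\theta k$ particles are absorbed outside $S$, then
$$\sum_{\text{regular survivors}}X_i\le\frac{j^*}{h'}\sum_{z\notin S,\ z\text{ dissolved}}\rho_z\le\frac{j^*\theta k}{h'}=\eta k. \tag{24}$$
At most $\eta k$ regular survivors thus have $X_i\ge1$. Adding the three classes of paths gives at most $2\eta k$ survivors. ∎

### B. Shape for a fixed number of particles

Fix $\epsilon>0$. Let $S_0$ consist of the sites whose scaled positions lie within $\epsilon$ of $\overline\Omega$. It contains the origin, since $w(s,\cdot)\to\delta$ as $s\to0$.

Apply the lemma with $k=n$ and a small $\eta$. Since $L(\theta n)/L(n)\to\theta^\nu$, we can choose $\theta$ so that $3Q_r$ has scaled diameter below $\epsilon$. By Sec. III and order independence, typically at most $\theta n$ particles are absorbed outside $S_0$, even in the completed process. So typically at most $k_1=2\eta n$ particles are paused on leaving $S_1=S_0+3Q_r$.

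The substrate outside $S_1$ is still fresh. We now apply the lemma repeatedly with parameters $\frac14$ and $\theta=1$, for which its first alternative is impossible. At stage $j$ there are at most $k_j=2^{1-j}k_1$ particles, and we set
$$S_{j+1}=S_j+3Q_{r_j},\qquad r_j=A(\tfrac14)L(k_j).$$
We stop when $k_j\le n^{\nu/4}$. There are $O(\ln n)$ stages, and typically all of them succeed.

For large $k$ we have $L(k/2)\le2^{-\nu/2}L(k)$. The enlargements therefore form geometric series:
$$\sum_jr_j\le C\eta^\nu L(n),\qquad\sum_j\sqrt{r_j}\le C\eta^{\nu/2}W(n),$$
with $C$ independent of $\eta$. For small $\eta$ their total scaled size is below $\epsilon$. Each of the last $n^{\nu/4}=o(W)$ particles extends the attacked region by at most one lattice spacing. Hence the scaled cavity typically lies within $4\epsilon$ of $\overline\Omega$.

Conversely, every ball centered in $\overline\Omega$ has positive mass under $m$, so it typically contains a site that has absorbed acid. Every such site other than the origin adjoins a dissolved site. Covering $\overline\Omega$ by finitely many small balls shows that the Hausdorff distance is typically below any fixed tolerance.

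### C. Continuous injection

Let $a^{[n]}$ be the final state of the continuous process when injection is stopped after $n$ particles. It increases with $n$, and it has the law studied above. By the Borel–Cantelli lemma, our limits hold almost surely along $n=\lfloor q^j\rfloor$ for every rational $q>1$. Successive lengths along this sequence have ratio tending to $q^\nu$. Monotonicity, followed by $q\downarrow1$, extends the limits to all $n$.

Almost surely, for all large $t$,
$$a^{[\lfloor(1-\epsilon)\lambda t\rfloor]}\le a_t\le a^{[\lceil(1+\epsilon)\lambda t\rceil]}. \tag{25}$$
The upper bound follows from the law of large numbers for the injections.

For the lower bound, keep only the first $\lfloor(1-\epsilon)\lambda t\rfloor$ particles. They enter before time $(1-\epsilon/2)t$, and their final cavity lies in $x\le CL=o(t)$. The probability that one of their free paths has not crossed this plane by time $t$ is exponentially small in $t$. Almost surely, for large $t$, this reduced process has therefore finished by time $t$, and monotonicity gives the bound. Letting $\epsilon\to0$ proves part (i).

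For part (iii), replace $\rho$ by $\min(\rho,J)$ for an integer $J$. This can only enlarge the cavity. By (4) and (7),
$$\limsup_{t\to\infty}R_\parallel/t^{2/(d+1)}\le C\,g(J)^{-2/(d+1)},$$
with $C$ independent of $J$. If $\langle\rho\rangle=\infty$, the right side vanishes as $J\to\infty$.

### D. Density and number of live particles

We first compute time integrals of the density, and then differentiate them.

Let $F$ be smooth with compact support, and put $\Phi_t(z)=\sum_{z'}G(z'-z)F(\xi')$. This is the mean future time integral of $F$ along a free walk from $z$. Subtracting the unused parts of the free paths gives the exact identity
$$\int_0^t\sum_zF(\xi)\,c(z,t')\,dt'=\lambda t\,\Phi_t(0)-\sum_z\big[\langle a_t(z)\rangle+c(z,t)\big]\Phi_t(z).$$
By (10) and (12), $v\Phi_t/L$ converges uniformly to the bounded continuous function $\int\Gamma(\xi'-\xi)F(\xi')\,d\xi'$. Equation (25) and the uniform integrability of the Poisson counts give $\langle N(t)\rangle=o(t)$. Using part (i) and $w=\Gamma-\Gamma*m$, we find
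$$\frac{v}{\lambda tL}\int_0^t\sum_zF(\xi)\,c(z,t')\,dt'\to\int Fw\,d\xi. \tag{26}$$

We need (26) also for $F\equiv1$. The lower bound follows by taking $0\le F\le1$ with $F=1$ on $\overline\Omega$. For the upper bound, stop the injection at time $t$ and let all particles finish. By Wald's identity, the mean total lifetime of $n$ particles is $\langle\sum_zx\,a(z)\rangle/v$. In view of (23), and because the Poisson count is concentrated, it suffices to show that $s_+$ is uniformly integrable under $\langle\mu_n\rangle$.

Release the particles in turn, and define the probes of one of them in the planes $x=\ell+1,\dots,2\ell$. Let $X$ be the sum of $\min(\rho_z/h,1)$ over these probes. Its mean is $\Lambda=v\ell/(\gamma L)$, and ${\rm Prob}(X<\Lambda/2)\le e^{-\Lambda/8}$.

Let $X'$ be the part of $X$ that comes from previously dissolved sites. Their total resistance is at most $n$, so (11) gives $\langle X'\rangle\le C\ell^{-(d-1)/2}n/h$. A particle absorbed beyond $x=2\ell$ has $X'=X$. By Markov's inequality,
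$${\rm Prob}(x>2\ell)\le e^{-v\ell/(8\gamma L)}+C(L/\ell)^{(d+1)/2}. \tag{27}$$
This tail is integrable for $d\ge2$, so (26) holds for $F\equiv1$.

Next observe that $c(z,t)$ is nondecreasing in $t$. Deleting the particles injected before time $\tau$ leaves a delayed copy of the process, and by monotonicity it cannot add live particles at any site.

Hold the scales $L$ and $W$ fixed at $n=\lambda t$. For $F\ge0$, the function
$$I_t(M)=\frac{v}{\lambda tL}\int_0^{Mt}\sum_zF(\xi)\,c(z,t')\,dt'$$
is then convex in $M$. Applying (26) at time $Mt$ gives
$$I_t(M)\to M^{1+\nu}\int F(M^\nu s,M^{\nu/2}\zeta)\,w\,d\xi=\int F\,M^{\nu/\alpha}\,w(M^{-\nu}s,M^{-\nu/2}\zeta)\,d\xi. \tag{28}$$
The limit is differentiable in $M$, so the derivatives of these convex functions converge as well. At $M=1$ this yields (8), first for $F\ge0$ and then for general $F$ by linearity. For $F\equiv1$ it yields (9). This completes the proof of the theorem.

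## V. DISCUSSION

We have found the limiting cavity, acid profile and mean particle number for biased dissolution of a random solid. When the mean resistance is finite, the disorder enters the cavity only through $\lambda t/\langle\rho\rangle$, and the shape is the heat ball of Ref. [6]. This proves the rescaling of time proposed in Ref. [4] for weak acid, and extends it to random substrates. The free-space profile used in that work corresponds to the first term of $w=\Gamma-\Gamma*m$. The second term is of the same order, and Eqs. (8) and (9) include it.

When the mean resistance is infinite, no constant rescaling of time recovers the uniform behavior. For a power-law tail, the length exponent is $2\alpha/(2+\alpha)$ in two dimensions and $\alpha/(1+\alpha)$ in three. Almost every site inside the cavity is dissolved, yet the absorbed acid has the nonuniform density $w^{1-\alpha}$. The amplitude (5) also contains the lattice escape probability, given by
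$$\frac1\gamma=\int_0^\infty e^{-t}\,I_0\big(2t\sqrt{p_+p_-}\big)\,I_0(2Dt)^{d-1}\,dt,$$
where $I_0$ is the modified Bessel function. This factor arises because a resistant site captures a walk on its first visit, so that repeat visits do not add to its dose. It cancels from the finite-mean amplitude (4).

We have not obtained closed forms for $s_*$, $\zeta_*$ and $\bar s$, or rates of convergence. The proof also does not cover the strong acid of Ref. [4], in which one particle dissolves several sites, because it relies on order independence.
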